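\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Rcal}{\mathcal R}

\title[Positive density of iterated-sumset spectra]
{Iterated-sumset spectra: Positive density from overlapping progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B13; Secondary 11P70}
\keywords{iterated sumsets, sumset sizes, positive density}

\begin{document}

\begin{abstract}
For positive integers $h$ and $k$, let $\Rcal(h,k)$ consist of the sizes of
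the $h$-fold sumsets of $k$-element sets of integers.  Shin proved that
$|\Rcal(h,k)|=h^{k-1+o_k(1)}$ for fixed $k\geq4$.  We give a short elementary
proof of the stronger statement
\[
 |\Rcal(h,k)|=\Theta_k(h^{k-1})\qquad(k\geq4),
\]
which Shin established for $k=4$ and posed as a question for $k\geq5$.
We compute $|hA|$ exactly on one three-parameter family of $k$-element sets,
and the formula shows that no value is taken more than twice.  The only
outside theorem used is Bertrand's postulate.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $A\subset\Z$ and a positive integer $h$, write $hA$ for the
set of sums of $h$ elements of $A$, repetitions allowed.  The sizes that can
occur form the spectrum
\[
 \Rcal(h,k)=\{|hA|:A\subset\Z,\ |A|=k\}.
\]
Each $k$-element set satisfies the classical bounds
\begin{equation}\label{eq:ambient}
 hk-h+1\leq|hA|\leq\binom{h+k-1}{k-1},
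\end{equation}
so $|\Rcal(h,k)|=O_k(h^{k-1})$.  Nathanson found that
$|\Rcal(h,3)|=h$, far below this bound \cite{NathansonProblems}, and he
asked whether the spectrum stays sparse for larger $k$
\cite[Problem~3]{NathansonTriangular}.

\begin{question}[Nathanson]\label{q:nathanson}
Let $k\geq4$ be fixed.  Does $|\Rcal(h,k)|/h^{k-1}$ tend to zero as
$h\to\infty$?  Is it even $O_k(1/h)$?
\end{question}

The main theorem of Shin \cite[Theorem~1.2]{Shin} says that, for fixed
$k\geq4$ and suitable constants $0<\alpha_k<\beta_k$,
\begin{equation}\label{eq:shin}
 \bigl|\Rcal(h,k)\cap[\alpha_kh^{k-1},\beta_kh^{k-1}]\bigr|
 \geq h^{k-1}
 \exp\!\left(-O_k\!\left(\frac{\log h}{\log\log h}\right)\right).
\end{equation}
This determines the growth exponent and refutes the second proposal in
Question~\ref{q:nathanson}.  For $k=4$, Shin replaced the exponential factor
by a constant \cite[Theorem~1.3]{Shin}.  Whether that can be done for
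$k\geq5$ was left open \cite[Question~12.5]{Shin}.

\subsection*{The order of the spectrum at every cardinality}

We prove \eqref{eq:shin} by a direct count, which loses only a constant
factor and treats all $k\geq4$ at once.

\begin{theorem}[Positive density at every cardinality]\label{thm:main}
Fix $k\geq4$.  Let $h$ be sufficiently large, and put
$q=\lfloor h/(6k)\rfloor$.  Then
\begin{equation}\label{eq:main}
 \bigl|\Rcal(h,k)\cap[q^{k-1},h^{k-1}]\bigr|\geq\frac{q^{k-1}}6.
\end{equation}
Sets $A\subset[0,\frac29h^{k-2}]$ already supply this many values.
In particular,
\[
 \boxed{|\Rcal(h,k)|=\Theta_k(h^{k-1})}.
\]
\end{theorem}

Hence the spectrum has positive lower density in the interval
\eqref{eq:ambient}, and both parts of Question~\ref{q:nathanson} have a
negative answer for every $k\geq4$.  Adding the small cardinalities gives
Shin's main theorem in full.

\begin{corollary}[Shin's exponent law]\label{cor:law}
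For fixed $k\geq4$, the bound \eqref{eq:shin} holds with
$\alpha_k=(7k)^{1-k}$ and $\beta_k=1$.  Moreover,
$|\Rcal(h,1)|=|\Rcal(h,2)|=1$ and $|\Rcal(h,3)|=h$.  Therefore
\[
 \lim_{h\to\infty}\frac{\log|\Rcal(h,k)|}{\log h}=
 \begin{cases}
  0,&k\leq2,\\
  1,&k=3,\\
  k-1,&k\geq4.
 \end{cases}
\]
\end{corollary}

At $k=4$, Theorem~\ref{thm:main} also recovers the order, positive density,
and diameter bound of \cite[Theorem~1.3]{Shin}.  That result further places
its values in a specific window near $\binom{h+3}3$.  Our values lie lower,
and we do not reprove that refinement or the structural results of
\cite{Shin}.

\subsection*{The overlap construction}

Fix one prime $p$ of order $h$.  To three integers $x,y,z$ we attach
\[
 a=qz+y,\qquad b=qx-py,\qquad d=pz+x,
\]
and the set $A=\{0,b,qb,\ldots,q^{k-4}b,a,d\}$.  Here $x$ and $y$ take $q$
values each, and $z$ takes $q^{k-3}$ values.  When $\gcd(a,d)=1$, the sumset
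$hA$ is a union of $d+p$ arithmetic progressions of difference $d$.  They are
disjoint apart from $p$ overlapping pairs, and the two members of each pair
start exactly $y$ steps apart.  This leads to a formula
\[
 |hA|=Q(x)+p\bigl(W(z)+y\bigr),
\]
where $Q$ is a quadratic polynomial and $W$ is an integer-valued function that
increases in steps larger than $q$.

The essential feature is that $y$ enters linearly.  Reducing $|hA|$ modulo
$p$ leaves at most two choices for $x$.  Once $x$ is known, so is $W(z)+y$,
which determines both $z$ and $y$.  It remains only to note that $a$ and $d$
are coprime for a positive proportion of the triples.

\subsection*{Relation to prior work}

\paragraph{Other regimes.}
Rajagopal determined $\Rcal(h,k)$ when $h$ is fixed and $k$ is large
\cite{Rajagopal}.  For fixed $k$, Jung classified the four-point spectrum near
its lower end \cite{Jung}, and the most frequent sizes are studied in
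\cite{AwanEtAl,Shin}.  The only earlier proof of \eqref{eq:shin} that we know
is Shin's.

\paragraph{Shin's proof.}
That proof computes the Hilbert series of a family of four-point sets by
Gr\"obner bases, and enlarges the sets by $k-4$ suspensions of varying prime
degrees.  Coincidences among the resulting sizes are bounded by eighth moments
of cubic exponential sums, following Vaughan \cite{Vaughan} and
Hughes--Wooley \cite{HughesWooley}, together with the divisor bound.  The
prime number theorem counts the available degrees.  For $k\geq5$ that family
cannot give positive density \cite[Proposition~5.11]{Shin}.  On the different
family used here, coincidences are controlled by a single quadratic
congruence, and none of those tools is needed.

\paragraph{Antecedents of the construction.}
Splitting $hA$ into residue classes modulo $\max A$ is classical; see
Nathanson \cite{Nathanson1972}.  Chen and Yang combine this splitting with
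shortest representations to obtain exact formulas for $|hA|$
\cite{ChenYang}, and Section~\ref{sec:family} is a computation of that kind.
An L-shaped set of normal forms and a count of coprime parameters also occur
in \cite[Section~4]{Shin}.  Rajagopal uses separate parameters for fine and
coarse control of $|hA|$ \cite{Rajagopal}, as we do with $y$ and $z$.
Finally, our sets are governed by two relations together with their sum and
difference.  This pattern was suggested by the syzygy quadrangles of Peeva and
Sturmfels \cite{PeevaSturmfels}, although we use no result of their theory.

\subsection*{Organization}

Section~\ref{sec:family} defines the family and computes $|hA|$.
Section~\ref{sec:count} counts the distinct values and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:law}.
Section~\ref{sec:consequence} passes to other abelian groups and records a
question.

\section{A three-parameter family and its exact sumset size}
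\label{sec:family}

\subsection{Parameters and relations}

Let $k\geq4$ and $h\geq12k$, so that $q=\lfloor h/(6k)\rfloor\geq2$.
Bertrand's postulate states that $(n,2n]$ contains a prime for every integer
$n\geq1$.  Taking $n=kq$, fix a prime $p$, necessarily odd, with
\begin{equation}\label{eq:prime}
 kq<p\leq h/3.
\end{equation}
Put $g=q^{k-4}$ and $B=\{0\}\cup\{q^e:0\leq e\leq k-4\}$, so $|B|=k-2$.
For an integer $j\geq0$, let $\ell(j)$ be the least number of elements of $B$,
repetitions allowed, with sum $j$; thus $\ell(0)=0$.  When $k=4$, we simply
have $B=\{0,1\}$ and $\ell(j)=j$.  In general,
\begin{equation}\label{eq:length}
 j/g\leq\ell(j)\leq j/g+(k-4)q.
\end{equation}
The lower bound holds because $\max B=g$.  For the upper bound, use
$\lfloor j/g\rfloor$ copies of $g$ and write the remainder with $k-4$ digits
in base $q$.

The parameters $x,y,z$ are integers in the box
\begin{equation}\label{eq:box}
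 p<x\leq p+q,\qquad 0<y\leq q,\qquad (p+q)g<z\leq(p+2q)g.
\end{equation}
From \eqref{eq:prime}--\eqref{eq:box} we get
\begin{equation}\label{eq:bounds}
 \ell(z)>x,\qquad
 \ell(j)\leq p+(k-2)q<2p-2q\quad\bigl(0\leq j\leq(p+2q)g\bigr).
\end{equation}
Define
\[
 a=qz+y,\qquad b=qx-py,\qquad d=pz+x,
\]
and
\[
 A=A_{x,y,z}=\{jb:j\in B\}\cup\{a,d\}.
\]
Since $b\geq q(x-p)>0$ and $gb<gqx<qz<a<d$, the set $A$ has exactly $k$
elements and lies in $[0,d]$.  Also $z\leq\frac32pg$ and $x\leq\frac12p^2$, so
\begin{equation}\label{eq:diameter}
 d\leq2p^2g\leq\tfrac29h^{k-2}.
\end{equation}

Substitution verifies the first two identities below.  The other two are their
difference and their sum.
\begin{align}
 pa+b&=qd,\label{eq:R1}\\
 xa&=zb+yd,\label{eq:R2}\\
 (z+1)b&=(x-p)a+(q-y)d,\label{eq:R3}\\
 (x+p)a&=(z-1)b+(q+y)d.\label{eq:R4}
\end{align}

\subsection{Covering the sumset by progressions}

For integers $i,j\geq0$, put
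\[
 P(i,j)=\{ia+jb+md:m\in\Z,\ 0\leq m\leq h-i-\ell(j)\}.
\]
Let $\Omega\subset\Z^2$ be the L-shaped set
\[
 \Omega=\{(i,0):0\leq i<x+p\}\cup\{(i,j):0\leq i<p,\ 1\leq j\leq z\}.
\]

\begin{lemma}[L-shaped cover]\label{lem:cover}
One has $hA=\bigcup_{(i,j)\in\Omega}P(i,j)$.
\end{lemma}

\begin{proof}
Call a triple $(i,j,m)$ of nonnegative integers a \emph{representation} of
$ia+jb+md$, with \emph{cost} $i+\ell(j)+m$.  Because $0\in A$, an integer lies
in $hA$ exactly when it has a representation of cost at most $h$.  It
therefore suffices to show that a representation with $(i,j)\notin\Omega$ can
be replaced by a cheaper representation of the same integer.  At least one of
the following cases applies.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{$i\geq p$ and $j\geq1$.}
By \eqref{eq:R1} we may pass to $(i-p,\,j-1,\,m+q)$.  By \eqref{eq:length},
the change in cost is at most
\[
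 -p+(k-4)q+q<0.
\]
\item \emph{$j\geq z+1$.}
By \eqref{eq:R3} we may pass to $(i+x-p,\,j-z-1,\,m+q-y)$.  Both $x-p$ and
$q-y$ lie in $[0,q]$.  By \eqref{eq:length}, the change in cost is at most
\[
 2q-(z+1)/g+(k-4)q<(k-2)q-p<0.
\]
\item \emph{$i\geq x+p$ and $j=0$.}
By \eqref{eq:R4} we may pass to $(i-x-p,\,z-1,\,m+q+y)$.  By
\eqref{eq:bounds}, the change in cost is
\[
 -(x+p)+\ell(z-1)+(q+y)<-2p+(2p-2q)+2q=0.
\]
\end{enumerate}
Thus every representation of least cost has $(i,j)\in\Omega$.
\end{proof}

\subsection{The overlaps and the exact formula}

Put
\[
 Q(x)=\frac{(x+p)(2h+3-x-p)}2,\qquad
 w_j=h+1-\frac{p-1}2-\ell(j),\qquad
 W(z)=\sum_{j=1}^{z-1}w_j.
\]
These quantities are integers, and the sequence $(w_j)$ does not depend on
$x$, $y$, or $z$.

\begin{proposition}[Exact sumset size]\label{prop:size}
If $(x,y,z)$ satisfies \eqref{eq:box} and $\gcd(a,d)=1$, then
\begin{equation}\label{eq:size}
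 \boxed{|hA_{x,y,z}|=Q(x)+p\bigl(W(z)+y\bigr).}
\end{equation}
\end{proposition}

\begin{proof}
Every $(i,j)\in\Omega$ has $i+\ell(j)<3p-2q\leq h-2q$.  For $j\geq1$ this
follows from \eqref{eq:bounds}, and for $j=0$ from $i<2p+q$ and $3q<p$.
Hence
\begin{equation}\label{eq:long}
 |P(i,j)|=h+1-i-\ell(j)>q\qquad\bigl((i,j)\in\Omega\bigr).
\end{equation}

By \eqref{eq:R1}, $b\equiv-pa\pmod d$, so $P(i,j)$ lies in the residue class
of $(i-pj)a$ modulo $d$.  The map $(i,j)\mapsto i-pj$ is a bijection from
$\Omega$ onto the $d+p$ consecutive integers
\[
 -pz,\ -pz+1,\ \ldots,\ x+p-1.
\]
Since $\gcd(a,d)=1$ and $p<d$, two of our progressions share a residue class
only when their values of $i-pj$ differ by exactly $d$.  The progressions are
thus pairwise disjoint, except possibly for the $p$ pairs
\[
 P(i,z),\quad P(i+x,0)\qquad(0\leq i<p).
\]

Consider such a pair.  By \eqref{eq:R2}, $P(i+x,0)$ starts exactly $y$ steps
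after $P(i,z)$.  It is also the longer of the two, because $x<\ell(z)$.  By
\eqref{eq:long}, $P(i,z)$ has more than $y$ terms.  Therefore
$P(i,z)\setminus P(i+x,0)$ consists of precisely the first $y$ terms of
$P(i,z)$.  Counting the rows $j=0$, $1\leq j<z$, and $j=z$ of $\Omega$ in
turn, Lemma~\ref{lem:cover} gives
\[
 |hA|=\sum_{i=0}^{x+p-1}(h+1-i)
 +\sum_{j=1}^{z-1}\sum_{i=0}^{p-1}\bigl(h+1-i-\ell(j)\bigr)+py.
\]
The first sum is $Q(x)$, and the double sum is $pW(z)$.
\end{proof}

\begin{remark}[A four-point example]
Take $k=4$, $h=48$, $q=2$, $p=11$, $x=13$, and $z=14$.  The choices $y=1$ and
$y=2$ give $\{0,15,29,167\}$ and $\{0,4,30,167\}$.  Here $Q(x)=900$ and
$W(z)=481$, so the two sumsets have $6202$ and $6213$ elements.
\end{remark}

\section{Parameter recovery and positive density}\label{sec:count}

Call a triple $(x,y,z)$ in the box \eqref{eq:box} \emph{admissible} if
$\gcd(a,d)=1$.  By \eqref{eq:prime} and \eqref{eq:bounds},
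\begin{equation}\label{eq:steps}
 w_j>3p-p-(2p-2q)>q\qquad\bigl(1\leq j\leq(p+2q)g\bigr).
\end{equation}

\begin{lemma}[Recovery of the parameters]\label{lem:recover}
For each integer $N$, at most two admissible triples satisfy
$|hA_{x,y,z}|=N$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:size} gives
\[
 x(2h+3-x)\equiv2N\pmod p.
\]
This congruence has at most two roots modulo the prime $p$.  As $x$ ranges
over $q<p$ consecutive integers, there are at most two choices for $x$.  For
each of them, \eqref{eq:size} determines $W(z)+y$.  This number lies in
$(W(z),W(z)+q]$, and by \eqref{eq:steps} these intervals are disjoint for
different $z$.  So it determines $z$, and then $y$.
\end{proof}

\begin{lemma}[Coprime parameter count]\label{lem:coprime}
For fixed $k$ and sufficiently large $h$, there are at least $q^{k-1}/3$
admissible triples.
\end{lemma}

\begin{proof}
Fix one of the $qg=q^{k-3}$ values of $z$.  As $y$ and $x$ vary, $a=qz+y$ and
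$d=pz+x$ run independently through two sets of $q$ consecutive integers.  A
prime $r\leq q$ divides both entries of at most $(q/r+1)^2$ pairs $(a,d)$.
For large $h$ we have $d\leq h^{k-2}\leq q^{2k}$, so each $d$ has at most $2k$
prime factors exceeding $q$, and each of these divides at most one $a$.  The
number of pairs that are not coprime is therefore at most
\[
 \sum_{r=2}^{q}\Bigl(\frac qr+1\Bigr)^2+2kq
 \leq q^2\sum_{r=2}^\infty\frac1{r^2}+O_k(q\log q),
\]
where $r$ now runs over integers.  The series has sum $0.644\ldots<2/3$.
Thus at least $q^2/3$ pairs are coprime once $h$ is large, uniformly in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:recover} and~\ref{lem:coprime}, the admissible triples give
at least $q^{k-1}/6$ distinct elements of $\Rcal(h,k)$.  By
\eqref{eq:diameter}, each of the sets $A$ lies in $[0,\frac29h^{k-2}]$, and
$|hA|\leq hd+1\leq h^{k-1}$.  Since $Q(x)>0$ and $z-1\geq qg$,
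\eqref{eq:size} and \eqref{eq:steps} give
\[
 |hA|\geq pW(z)\geq p(z-1)q\geq q^{k-1}.
\]
This proves \eqref{eq:main}.  The matching upper bound for $|\Rcal(h,k)|$
comes from \eqref{eq:ambient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
For $k\geq4$ and large $h$ we have $q\geq h/(7k)$, so \eqref{eq:main} implies
\eqref{eq:shin}.  For $k=1$ and $k=2$, the size $|hA|$ is always $1$ and
$h+1$, respectively.

The case $k=3$ is Nathanson's \cite{NathansonProblems}; we include a proof.
After an affine change, $A=\{0,a,d\}$ with $0<a<d$ and $\gcd(a,d)=1$.  Put
$t=\min(d,h+1)$.  Replacing $d$ copies of $a$ by $a$ copies of $d$ shortens a
sum, so $hA$ is the union of the progressions $\{ia+md:0\leq m\leq h-i\}$ with
$0\leq i<t$.  They lie in different classes modulo $d$, whence
$|hA|=\sum_{i=0}^{t-1}(h+1-i)$.  This is strictly increasing in $t$, and $t$
takes exactly the $h$ values $2,\ldots,h+1$.
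\end{proof}

\section{A consequence and a spectrum question}\label{sec:consequence}

For an abelian group $G$, let $\Rcal_G(h,k)$ be the set of sizes $|hA|$ of
sumsets of $k$-element sets $A\subset G$.  Nathanson's embedding argument
\cite{NathansonProblems} carries Theorem~\ref{thm:main} over to $G$.  This
sharpens the estimate $h^{k-1+o_k(1)}$ of \cite[Corollary~12.2]{Shin}.

\begin{corollary}[Groups of unbounded exponent]
If $G$ is an abelian group of unbounded exponent and $k\geq4$ is fixed, then
$|\Rcal_G(h,k)|=\Theta_k(h^{k-1})$.
\end{corollary}

\begin{proof}
Given a set of integers $A\subset[0,d]$, choose $\gamma\in G$ whose order is
infinite or exceeds $hd$.  The map $n\mapsto n\gamma$ is injective on
$\{0,\ldots,hd\}$, so it preserves $|A|$ and $|hA|$.  Hence
$\Rcal(h,k)\subseteq\Rcal_G(h,k)$.  The upper bound in \eqref{eq:ambient}
counts multisets of $h$ elements of $A$, so it holds in $G$ as well.
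\end{proof}

Theorem~\ref{thm:main} shows that the lower density of $\Rcal(h,k)$ in the
interval \eqref{eq:ambient} is at least $\frac16(k-1)!\,(6k)^{1-k}$.  It does
not decide whether the density converges, which Shin also asks
\cite[Questions~12.4 and~12.5]{Shin}.  For a fixed prime $p$, our values occupy
at most $q$ residue classes modulo $p$, so the following is also left open.

\begin{question}[Long intervals]
For fixed $k\geq4$, is there a constant $c_k>0$ such that $\Rcal(h,k)$
contains at least $c_kh^{k-1}$ consecutive integers for all large $h$?
\end{question}

\end{document}
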